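\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\pcore}{\operatorname{O}}
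\newcommand{\cohom}{\operatorname{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}

\title{Morita classes and source algebras of $2$-blocks with minimal nonabelian defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
We complete the classification of $2$-blocks with minimal nonabelian defect groups up to Morita equivalence, by classifying all $2$-blocks whose hyperfocal subgroup is a Klein four group. We also prove Puig's Finiteness Conjecture for the nonnilpotent blocks studied by Eaton, Külshammer and Sambale.
\end{abstract}

In \cite{EKS}, Eaton, Külshammer and Sambale identified the nonnilpotent $2$-blocks for one family of minimal nonabelian defect groups. By a theorem of Rédei, a minimal nonabelian $2$-group is metacyclic or isomorphic to
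\begin{equation}\label{defD}
D(r,s)=\langle x,y : x^{2^r}=y^{2^s}=[x,y]^2=[x,x,y]=[y,x,y]=1\rangle\qquad(r\ge s\ge 1),
\end{equation}
and their paper treats the case $r=s\ge 2$. The two minimal nonabelian groups of order $8$ lead to tame blocks, for which we refer to \cite{Erdmann,Eisele}.

There is one more family which admits nonnilpotent blocks, namely $D(r,1)$ with $r\ge 2$. For these blocks Sambale \cite{SambaleI,SambaleIII} computed the numerical invariants and constructed isotypies, but the algebras themselves remained undetermined. They are not controlled, so Gautam's recent extension \cite{Gautam} of \cite{EKS} to controlled blocks with $2$-generated defect groups does not apply to them. The proof of Donovan's Conjecture announced in \cite{OpenAI} gives finitely many Morita classes, but no list. Our main result provides the list for all the groups in question.

\begin{Theorem}\label{main}
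Let $B$ be a $2$-block of a finite group with a minimal nonabelian defect group $D$ of order at least $16$. Then $B$ is Morita equivalent to exactly one of the following:
\begin{enumerate}[(i)]
\item $\cO D$,
\item $\cO[D\rtimes E]$, where $D\cong D(r,r)$ and $E\le\Aut(D)$ has order $3$,
\item $\cO[A_4\rtimes C_{2^r}]$, where $D\cong D(r,1)$,
\item $B_0(\cO[A_5\rtimes C_{2^r}])$, where $D\cong D(r,1)$.
\end{enumerate}
In (iii) and (iv), a generator of $C_{2^r}$ acts as conjugation by the transposition $(1,2)$.
\end{Theorem}

Throughout, $(\KK,\cO,\FF)$ is a $2$-modular system with $\FF$ algebraically closed and $\KK$ large enough for the groups considered. Equivalences are $\cO$-linear, and $B_0$ denotes the principal block. Case (i) is due to Puig \cite{PuigNil}, and case (ii) is the theorem of \cite{EKS}. The other two cases come from a result in which the defect group is arbitrary. Recall that the hyperfocal subgroup of a $2$-block with fusion system $\cF$ on $D$ is generated by the subgroups $[P,\theta]$, where $P\le D$ and $\theta\in\Aut_\cF(P)$ has odd order.

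\begin{Theorem}\label{hyp}
Let $B$ be a $2$-block of a finite group with defect group $D$, and suppose that its hyperfocal subgroup $Q$ is a Klein four group. Let $T=D/Q$ act on $A_4$ and $A_5$ in such a way that the elements of $\C_D(Q)/Q$ act trivially and all other elements act as conjugation by $(1,2)$. Then $B$ is Morita equivalent to exactly one of
\[\cO[A_4\rtimes T]\qquad\text{and}\qquad B_0(\cO[A_5\rtimes T]).\]
\end{Theorem}

The closest earlier work is that of Hu, Zhang and Zhou \cite{HZZ}. They determined the hyperfocal subalgebra of such a block up to Morita equivalence, and deduced Broué's Conjecture when $D$ is abelian. Their theorem is our starting point; what has to be done is to pass from the subalgebra to the block. For abelian $D$ see also \cite{EL,ZZ}, and for $D\cong D_8$ see \cite{Eisele}. Our arguments for Theorem~\ref{hyp} do not involve the classification of finite simple groups.

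Rouquier \cite[A.2]{Rouquier} conjectured that a block with abelian hyperfocal subgroup $Q$ is derived equivalent to its Brauer correspondent in $\N_G(Q)$. We obtain this for Klein four groups.

\begin{Corollary}\label{derived}
\leavevmode
\begin{enumerate}[(i)]
\item Let $B$ be a block of $G$ as in Theorem~\ref{hyp}, and let $(Q,b_Q)$ be the $B$-subpair determined by its fusion system. Then $B$, $(b_Q)^{\N_G(Q)}$ and $\cO[A_4\rtimes T]$ are derived equivalent.
\item Two nonnilpotent $2$-blocks with the same minimal nonabelian defect group of order at least $16$ are derived equivalent.
\end{enumerate}
\end{Corollary}

Finally, we sharpen the theorem of \cite{EKS} in its own case. Puig's Finiteness Conjecture asserts that only finitely many source algebras occur for a given defect group. This does not follow from a classification up to Morita equivalence.

\begin{Theorem}\label{source}
Let $B$ be a nonnilpotent $2$-block of a finite group $G$ with defect group $D\cong D(r,r)$, where $r\ge 2$. Then a Morita equivalence between $B$ and $\cO[D\rtimes E]$ is induced by a bimodule whose source is an endo-permutation module of finite order in the Dade group of $D$. In particular, for each $r$ these blocks have only finitely many source algebras, up to isomorphism of interior $D$-algebras.
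\end{Theorem}

We do not prove Puig's Conjecture in the cases (i), (iii) and (iv) of Theorem~\ref{main}. Nor do we claim that the equivalences in Theorem~\ref{hyp} and Corollary~\ref{derived} are basic in the sense of \cite{PuigBook}, as the strong form of Rouquier's Conjecture would require of the derived equivalence.

We begin the proof of Theorem~\ref{hyp} with the local structure.

\begin{Lemma}\label{local}
Let $\cF$ be a saturated fusion system on a $2$-group $D$ whose hyperfocal subgroup $Q$ is a Klein four group. Then $Q$ is normal in $\cF$ and has a complement in $D$.
\end{Lemma}

\begin{proof}
By Alperin's fusion theorem, $\cF$ is generated by $\Inn(D)$ and by automorphisms of odd order of subgroups of $D$. The latter move each element within its coset modulo $Q$. Hence $Q$ is strongly closed. Being abelian, it is normal in $\cF$ (cf. \cite[I.4.7]{AKO}). Some $P\le D$ has a nontrivial $\cF$-automorphism of odd order. This automorphism centralizes $P/(P\cap Q)$, so it acts nontrivially on $P\cap Q$. Thus $3$ divides $|\Aut_\cF(Q)|$.

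Let $C=\C_D(Q)$. By the extension axiom, the restriction map $\Aut_\cF(C)\to\Aut_\cF(Q)$ is onto. An element of odd order in its kernel centralizes $Q$ and $C/Q$, so it is trivial. The kernel therefore lies in the Sylow $2$-subgroup $\Aut_D(C)$, and equals $\Inn(C)$. Choose $\theta\in\Aut_\cF(C)$ of order $3$. Then $[C,\theta]=Q\le\Z(C)$. Hence $C=Q\times R$ with $R=\C_C(\theta)$, and $\theta$ centralizes $\Inn(C)$. It follows that $\langle\theta\rangle\unlhd\Aut_\cF(C)$ and $R\unlhd D$. If $C=D$, then $R$ is a complement to $Q$. Otherwise $D/R$ is dihedral of order $8$, and we take the preimage of a subgroup of order $2$ not contained in $C/R$.
\end{proof}

Let $\Gamma_4=\cO A_4$ and $\Gamma_5=B_0(\cO A_5)$, and let $\tau$ be the automorphism of either algebra given by conjugation with $(1,2)$. We label the irreducible characters $\chi_1,\ldots,\chi_4$ and the projective indecomposable modules $P_0,P_1,P_2$ as follows. Here $\epsilon_j$ is the value of $\chi_j$ on an involution.
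\[
\begin{array}{c|c|c|c|c|c}
&(\chi_j(1))_j&(\epsilon_j)_j&P_0&P_1&P_2\\\hline
\Gamma_4&(1,1,1,3)&(1,1,1,-1)&\chi_1+\chi_4&\chi_2+\chi_4&\chi_3+\chi_4\\
\Gamma_5&(1,3,3,5)&(1,-1,-1,1)&\chi_1+\chi_2+\chi_3+\chi_4&\chi_2+\chi_4&\chi_3+\chi_4
\end{array}
\]
In both cases $\tau$ interchanges $\chi_2$ and $\chi_3$, and fixes $\chi_1$ and $\chi_4$.

\begin{Lemma}\label{Gamma}
Let $\Gamma\in\{\Gamma_4,\Gamma_5\}$. Then
\begin{enumerate}[(i)]
\item the central characters identify $\Z(\Gamma)$ with $\{(z_1,\ldots,z_4)\in\cO^4: z_i\equiv z_j\pmod{4\cO}\text{ for all }i,j\}$,
\item every $2$-subgroup of $\Pic(\Gamma)$ is conjugate to a subgroup of $\langle\tau\rangle$,
\item $P_0$ and $P_1\oplus P_2$ extend to modules for $\Gamma\rtimes\langle\tau\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The nontrivial class sums of $A_4$ give the vectors $(3,3,3,-1)$ and $4(1,\omega,\omega^2,0)$, where $\omega$ runs through the roots of $X^2+X+1$. Those of $A_5$ give $(15,-5,-5,3)$, $4(5,0,0,-1)$ and $4(3,\rho,1-\rho,0)$, where $\rho$ runs through the roots of $X^2-X-1$. Together with $1$, either family spans $\cO1+4\cO^4$. This proves (i).

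By \cite[Theorem~1.5]{BKL}, we have $\Pic(\Gamma_4)\cong S_3$ and $\Pic(\Gamma_5)\cong C_2$. Since $\tau$ moves a character, it generates a Sylow $2$-subgroup, and (ii) follows.

Let $c=(1,2,3)$ and $e=(1+c+c^2)/3$. Comparing characters shows that $P_0\cong\Gamma e$, and $\tau$ fixes $e$. The module $P_1\oplus P_2$ is the restriction to $\Gamma$ of the $\Gamma\rtimes\langle\tau\rangle$-module induced from $P_1$.
\end{proof}

The next lemma is a special case of results of Marcus \cite{Marcus}.

\begin{Lemma}\label{equivariant}
Let a finite group $T$ act on $\cO$-orders $\Lambda$ and $\Gamma$. Let $M$ be a $\Lambda$-$\Gamma$-bimodule inducing a Morita equivalence, or a Rickard complex of such bimodules. Suppose that $T$ acts $\cO$-linearly on $M$ with $t(\lambda m\gamma)={}^t\lambda\, t(m)\,{}^t\gamma$. Then the skew group algebras $\Lambda\rtimes T$ and $\Gamma\rtimes T$ are Morita equivalent, respectively derived equivalent.
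\end{Lemma}

\begin{proof}
The induced object $M\otimes_\Gamma(\Gamma\rtimes T)=\bigoplus_{t\in T}M\otimes t$ is a progenerator, respectively a tilting complex, for $\Gamma\rtimes T$, since each $M\otimes t$ is isomorphic to $M$ on the right. The rule $t(m\otimes a)=t(m)\otimes ta$ defines a left action of $\Lambda\rtimes T$. This action identifies $\Lambda t$ with the component of degree $t$ of the endomorphism ring.
\end{proof}

Now let $B$, $D$, $Q$ be as in Theorem~\ref{hyp}. By Lemma~\ref{local} we may write $D=Q\rtimes T$. We set $R=\C_T(Q)$, and denote by $\eta\colon T\to\{\pm1\}$ the homomorphism with kernel $R$. We fix an involution $v\in Q\cap\Z(D)$.

Let $A=iBi$ be a source algebra of $B$, and identify $D$ with $Di$. By Puig \cite[Theorem~1.8]{PuigHyp}, there is a $D$-stable unitary subalgebra $H$ of $A$, the hyperfocal subalgebra, such that
\[Q\subseteq H\qquad\text{and}\qquad A=\bigoplus_{t\in T}Ht=H\rtimes T.\]
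As a direct summand of $A$, it is a free left $\cO Q$-module. We use the following facts from \cite[Theorem~1.2 and Proposition~1.4]{HZZ}:
\begin{quote}
\emph{$H$ is Morita equivalent to an algebra $\Gamma\in\{\Gamma_4,\Gamma_5\}$, and the four simple $\KK H$-modules have odd dimension.}
\end{quote}
In particular, the $\cO$-rank of $H$ is a sum of four odd squares. So the rank of $H$ over $\cO Q$ is odd.

The group $T$ acts on $\Gamma$ as in Theorem~\ref{hyp}, and we have to compare $H\rtimes T$ with $\Gamma\rtimes T$. The first step is to find the action of $T$ on the characters of $H$.

\begin{Lemma}\label{sign}
The permutation of $\Irr(\KK H)$ induced by $t\in T$ has sign $\eta(t)$.
\end{Lemma}

\begin{proof}
We compute the determinant of the map $h\mapsto tht^{-1}$ on $H$ in two ways. The algebra $\KK H$ is a product of matrix algebras of odd dimension, and these are permuted by $t$. An automorphism of a matrix algebra is inner, so it has determinant $1$. Hence a cycle of length $\ell$ contributes the factor $(-1)^{\ell-1}$, and the determinant is the sign in question.

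On the other hand, let $wt\in D$, with $w\in Q$ and $t\in T$, act on $\cO G$ by $a\mapsto wtat^{-1}$. This makes $\cO G$ a permutation $\cO D$-module, of which $A$ and $H$ are direct summands. Since $D$ is a $2$-group, $H$ has a $D$-stable basis. The group $Q$ acts freely on this basis, so we may identify it with $Q\times\{1,\ldots,n\}$, where $n$ is odd. Then $t$ acts as the product of $(w,j)\mapsto({}^tw,j)$ and a permutation commuting with $Q$. The first factor has sign $\eta(t)^n=\eta(t)$. The second is a product of translations of single $Q$-orbits and interchanges of two $Q$-orbits. These consist of two and four transpositions respectively, so the second factor is even.
\end{proof}

Taking determinants is the classical way of removing a cocycle with values in $\cO^\times$. Our cocycle will have values in $\Z(H)^\times$, and Lemma~\ref{Gamma}(i) shows that congruences modulo $4$ must be preserved. The subgroup $Q$ supplies a determinant with this property. Let
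\[U=1+4\cO.\]
For an $\cO Q$-lattice $Y$, let $Y^+$ and $Y^-$ be the eigenspaces of $v$ on $\KK Y$ for the eigenvalues $1$ and $-1$. For an $\cO$-linear automorphism $f$ of $Y$ commuting with $v$, we put
\[\delta(f)=\det(f|_{Y^+})\,\det(f|_{Y^-})^{-1}.\]
Clearly $\delta$ is multiplicative.

\begin{Lemma}\label{det}
Let $Y$ be a free $\cO Q$-module of rank $n$, and let $t\in T$. If $f$ is an $\cO$-linear automorphism of $Y$ with $f(wy)={}^tw\,f(y)$ for all $w\in Q$ and $y\in Y$, then $\eta(t)^n\delta(f)\in U$.
\end{Lemma}

\begin{proof}
Write $Q=\{1,v,w,vw\}$ and $Y=(\cO Q)^n$. Then $f=f_0f_1$, where $f_1$ applies $t$ to each coordinate and $f_0$ is $\cO Q$-linear. The element $t$ fixes $1+v$, $w+vw$ and $1-v$, and it multiplies $w-vw$ by $\eta(t)$. Thus $\delta(f_1)=\eta(t)^n$.

Let $a+bv+cw+dvw\in(\cO Q)^\times$ be the determinant of $f_0$ over $\cO Q$. Evaluating it at the four linear characters of $Q$ gives
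\[\det(f_0|_{Y^\pm})=(a\pm b)^2-(c\pm d)^2.\]
These two units of $\cO$ differ by $4(ab-cd)$. Hence $\delta(f_0)\in U$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{hyp}).]
Let $M$ be an invertible $H$-$\Gamma$-bimodule. The map $t\mapsto M^{-1}\otimes_HHt\otimes_HM$ is a homomorphism from $T$ to $\Pic(\Gamma)$. By Lemma~\ref{Gamma}(ii), we can change $M$ by an element of $\Pic(\Gamma)$ so that the image lies in $\langle\tau\rangle$. Since $\tau$ acts as a transposition on the characters, Lemma~\ref{sign} shows that $t$ is mapped to $\tau$ precisely when $t\notin R$. Thus $Ht\otimes_HM\cong M\otimes_\Gamma\Gamma t$ for all $t\in T$. In other words, there are $\cO$-linear bijections $\phi_t\colon M\to M$ such that
\[\phi_t(hm\gamma)={}^th\,\phi_t(m)\,{}^t\gamma\qquad(h\in H,\ m\in M,\ \gamma\in\Gamma).\]
We identify $Z=\Z(H)$ with $\Z(\Gamma)$ by means of $M$. The bimodule automorphisms of $M$ are the multiplications by elements of $Z^\times$. Hence
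\[\phi_s\phi_t=\alpha(s,t)\phi_{st}\qquad(s,t\in T)\]
for a $2$-cocycle $\alpha$ of $T$ with values in $Z^\times$. We will show that $\alpha$ is a coboundary. The $\phi_t$ can then be rescaled to an action of $T$, and Lemma~\ref{equivariant} shows that $A=H\rtimes T$ is Morita equivalent to $\Gamma\rtimes T$. The latter is the principal block of $A_4\rtimes T$ or $A_5\rtimes T$, as required.

By Lemma~\ref{Gamma}(i), the map $z\mapsto(z_1,z_2/z_1,z_3/z_1,z_4/z_1)$ is an isomorphism
\[Z^\times\cong\cO^\times\times U\times U\times U.\]
The group $R$ acts trivially, and the elements of $T\setminus R$ interchange the two middle factors. Let $(\alpha_1,\beta_2,\beta_3,\beta_4)$ be the image of $\alpha=(\alpha_1,\ldots,\alpha_4)$. If $R\ne T$, then the product of the middle factors is induced from $R$. By Shapiro's lemma it therefore suffices, in either case, to prove the following:
\begin{enumerate}[(a)]
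\item $\alpha_1$ is trivial in $\cohom^2(T,\cO^\times)$,
\item $\beta_4$ is trivial in $\cohom^2(T,U)$,
\item the restrictions of $\beta_2$ and $\beta_3$ are trivial in $\cohom^2(R,U)$.
\end{enumerate}
These cohomology groups are annihilated by $|T|$, so we may replace each cocycle by an odd power.

Let $\psi_j\in\Irr(\KK H)$ correspond to $\chi_j$ under $M$. The intersection of $M$ with the $\psi_1$-component of $\KK M$ is stable under all $\phi_t$, and its rank $\psi_1(1)\chi_1(1)$ is odd. Taking determinants on this lattice proves (a).

Projective $H$-modules are free over $\cO Q$, so their characters vanish on $v$. From the characters of $P_0$, $P_1$, $P_2$ we deduce that
\[\psi_j(v)=\epsilon_j\mu\qquad(j=1,\ldots,4),\]
where $\mu=\psi_1(v)$. This is an odd integer, since $\psi_1(v)\equiv\psi_1(1)\pmod 2$.

Let $S\le T$, and let $X$ be a $\Gamma\rtimes S$-module whose restriction to $\Gamma$ is projective with character $\sum_jd_j\chi_j$. Then $Y=M\otimes_\Gamma X$ is a projective $H$-module with character $\sum_jd_j\psi_j$. Let $n$ be its rank over $\cO Q$. For $t\in S$ we define $f_t\colon Y\to Y$ by $f_t(m\otimes x)=\phi_t(m)\otimes tx$. By Lemma~\ref{det},
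\[c(t)=\eta(t)^n\delta(f_t)\]
lies in $U$. An element $z\in Z^\times$ acts on $Y$ with $\delta(z)=\prod_jz_j^{d_j\psi_j(v)}$. We apply $\delta$ to the equation $f_sf_t=\alpha(s,t)f_{st}$. Since $\sum_j\epsilon_jd_j=0$, the result is
\begin{equation}\label{key}
\prod_{j=2}^4\beta_j(s,t)^{\mu\epsilon_jd_j}=c(s)c(t)c(st)^{-1}\qquad(s,t\in S).
\end{equation}

First take $S=T$. By Lemma~\ref{Gamma}(iii), we may use $X=P_0$ and $X=P_1\oplus P_2$. If $\Gamma=\Gamma_4$, then \eqref{key} for $P_0$ says that $\beta_4^{-\mu}$ is a coboundary. If $\Gamma=\Gamma_5$, then the two modules show that
\[\Bigl(\frac{\beta_4}{\beta_2\beta_3}\Bigr)^{\mu}\qquad\text{and}\qquad\Bigl(\frac{\beta_4^2}{\beta_2\beta_3}\Bigr)^{\mu}\]
are coboundaries, and hence so is $\beta_4^\mu$. This proves (b). Next take $S=R$, and let $R$ act trivially on $X=P_1$ and on $X=P_2$. Then \eqref{key} shows that $(\beta_2/\beta_4)^\mu$ and $(\beta_3/\beta_4)^\mu$ are coboundaries on $R$. Together with (b) this gives (c).

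It remains to distinguish the two algebras. For $k\in\{4,5\}$, the normal subgroup $R$ of $A_k\rtimes T$ is centralized by $A_k$, and the quotient is $A_k$ or $S_k$. Passing to this quotient divides the Cartan matrix by $|R|$ (cf. \cite[Theorem~9.10]{Navarro}). The largest Cartan invariants of the principal blocks of $A_4$, $S_4$, $A_5$, $S_5$ are $2$, $4$, $4$, $8$. So the largest Cartan invariant is $2|T|$ for $k=4$, and $4|T|$ for $k=5$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main}).]
A nilpotent block is Morita equivalent to $\cO D$ by \cite{PuigNil}, so we suppose that the fusion system $\cF$ of $B$ is not nilpotent. A nonabelian metacyclic $2$-group admits such a fusion system only if it has maximal class (cf. \cite[Chapter~8]{SambaleBook}). As $D$ has class $2$ and $|D|\ge16$, it follows that $D\cong D(r,s)$ with $r\ge2$. By \cite[Theorem~2.4]{SambaleI}, we have $s=r$ or $s=1$. If $s=r$, then (ii) holds by \cite[Theorem~1]{EKS}.

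Let $s=1$. The fusion system is known from \cite{SambaleI,SambaleIII}, and we recall how to find its hyperfocal subgroup. The maximal subgroups of $D$ are
\[S=\langle x^2,y,[x,y]\rangle\cong C_{2^{r-1}}\times C_2\times C_2\]
and two subgroups isomorphic to $C_{2^r}\times C_2$. They are the only proper self-centralizing subgroups of $D$. The automorphism groups of $D$ and of $C_{2^r}\times C_2$ are $2$-groups. Hence $S$ is the unique essential subgroup. The group $\Aut_\cF(S)$ embeds into $\operatorname{GL}_3(2)$ and has a nonnormal Sylow $2$-subgroup of order $2$. So $\Aut_\cF(S)\cong S_3$. Let $\theta\in\Aut_\cF(S)$ have order $3$. Then $Q=[S,\theta]$ is normal in $D$, and it is a homocyclic direct factor of $S$ of rank $2$. Thus $Q$ is a Klein four group. Since $\cF$ is generated by $\Inn(D)$ and $\theta$, the hyperfocal subgroup of $B$ is $Q$.

As $\Aut_\cF(S)$ acts faithfully on $Q$, we have $Q\not\le\Z(D)=\Phi(D)$. Therefore $D/Q$ is cyclic of order $2^r$ and acts nontrivially on $Q$. By Theorem~\ref{hyp}, exactly one of (iii) and (iv) holds. Finally, the algebra in (i) is the only one in the list with a single simple module.
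\end{proof}

\begin{proof}[Proof (of Corollary~\ref{derived}).]
The projective cover of $\Gamma_5$ as a $\Gamma_5$-$\Gamma_4$-bimodule has the form $N_0\oplus N_1\oplus N_2\to\Gamma_5$. Here $N_j$ is indecomposable, and as a left module it is a sum of copies of $P_j$. Rickard \cite[Section~3]{Rickard} showed that $N_1\oplus N_2\to\Gamma_5$ is a Rickard complex. We may choose the cover so that $N_2\to\Gamma_5$ is the $\tau$-conjugate of $N_1\to\Gamma_5$. Then $\langle\tau\rangle$, and hence $T$, acts on the complex. By Lemma~\ref{equivariant}, the two algebras in Theorem~\ref{hyp} are derived equivalent. This proves (ii).

If $\cF$ is the fusion system of $B$, then $(b_Q)^{\N_G(Q)}$ has defect group $D$ and fusion system $\N_\cF(Q)$. By Lemma~\ref{local} we have $\N_\cF(Q)=\cF$. So Theorem~\ref{hyp} applies to both blocks with the same action of $T$, and (i) follows.
\end{proof}

We turn to Theorem~\ref{source}. A module for a group algebra over $\FF$ is called \emph{algebraic} if its tensor powers have only finitely many indecomposable summands up to isomorphism. This property is preserved by direct summands, duals, tensor products, inflation, restriction and induction (cf. \cite[II.5]{Feit}). In particular, an indecomposable module is algebraic if and only if its source is. An indecomposable endo-permutation $\FF P$-module with vertex $P$ is algebraic if and only if its class in the Dade group has finite order.

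We need three published facts about a $2$-group $P$ and its Dade group over $\FF$.
\begin{enumerate}[(D1)]
\item The Dade group is finitely generated. An element has finite order if and only if its deflation-restriction to every Klein four section of $P$ is trivial (cf. \cite{BT} and \cite[Section~13]{CT}).
\item If $P$ is abelian, then the Dade group is the direct sum of the cyclic groups generated by the inflations of the Heller translates $\Omega_{P/S}(\FF)$, where $S<P$. Such a summand is infinite if $P/S$ is not cyclic, and it is trivial if $|P:S|=2$ (cf. \cite{Dade}).
\item The simple module of a nilpotent block with a Klein four defect group has trivial source. This is part of \cite[Theorem~1.1]{CEKL}, and it depends on the classification of finite simple groups.
\end{enumerate}

We write $L(\beta)$ for the simple module of a nilpotent block $\beta$. If $N\unlhd X$ and $X/N$ is a $2$-group, then a block of $X$ is nilpotent if and only if it covers a nilpotent block of $N$ (cf. \cite[6.5]{KP}). For an $X$-stable nilpotent block $b$ of $N$, the module $L(b)$ has a unique extension $L_X(b)$ to $X$, and this is the simple module of the block covering $b$.

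\begin{Lemma}\label{small}
Let $N\unlhd X$ be such that $X/N$ is a $2$-group. Let $\beta$ be a block of $X$ covering a block $b$ of $N$ of defect at most $1$. Then $\beta$ is nilpotent and $L(\beta)$ is algebraic.
\end{Lemma}

\begin{proof}
The block $b$ is nilpotent, and hence so is $\beta$. Let $P$ be a defect group of $\beta$; we argue by induction on $|P|$. By the Fong--Reynolds theorem we may assume that $b$ is $X$-stable. Then $X=NP$, and $P_0=P\cap N$ has order at most $2$. By \cite{PuigNil}, a source algebra of $\beta$ over $\FF$ has the form
\[i\FF Xi\cong\End_\FF(V)\otimes\FF P,\]
where $V$ is an endo-permutation module and a source of $L(\beta)$. For $S\le P$, the Brauer quotient $\End_\FF(V)(S)$ is $\End_\FF(V_S)$ for an endo-permutation $\FF[\N_P(S)/S]$-module $V_S$. This module represents the deflation-restriction of $V$.

Let $1\ne S\le P$, and let $e$ be the block of $\C_X(S)$ containing $\Br_S(i)$. Since $\beta$ is nilpotent, we have $X_S=\N_X(S,e)=\C_X(S)\N_P(S)$, and $e$ is a nilpotent block of $X_S$ with defect group $\N_P(S)$. Its simple module $L$ lies in a block of $X_S/S$ with defect group $\N_P(S)/S$. This defect group meets the normal subgroup $(N\cap X_S)S/S$ in a group of order at most $2$. Thus $L$ is algebraic by induction. The Brauer construction gives an isomorphism of $\N_P(S)$-algebras
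\[\Br_S(i)\,\FF\C_X(S)\,\Br_S(i)\cong\End_\FF(V_S)\otimes\FF\C_P(S).\]
Factoring out the radicals, we see that $V_S\cong\Br_S(i)L$ is a direct summand of the restriction of $L$ to $\N_P(S)$. Hence $V_S$ is algebraic.

By (D1), it remains to show that $V$ has trivial class on every Klein four subgroup $W$ of $P$. Suppose first that $P_0\le W$. The block of $NW$ covering $b$ has defect $2$, and $\Br_W(b)\ne0$. So $W$ is a defect group of this block. By (D3), the restriction of $L(\beta)$ to $NW$ has trivial source. Therefore $V$ restricts to a permutation $\FF W$-module.

Otherwise $W_1=P_0\times W$ is elementary abelian of order $8$. By (D2), the class of $V$ on $W_1$ is $\sum_Sn_S[\Omega_{W_1/S}(\FF)]$, where $S$ runs through the subgroups of order at most $2$. If $|S|=2$, then deflation to $W_1/S$ kills all terms except the one indexed by $S$. As $V_S$ is algebraic, we get $n_S=0$. Restricting to a Klein four subgroup of $W_1$ containing $P_0$, we also get $n_1=0$.
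\end{proof}

For blocks $B$ and $C$, we write $B\approx C$ if some Morita equivalence between them is induced by a bimodule whose source is an endo-permutation module with algebraic reduction modulo the radical of $\cO$. Such an equivalence preserves defect groups and fusion systems. Under composition, the classes of the sources are added in the Dade group (cf. \cite[7.6]{PuigBook} and \cite[Section~2]{BKL}). So $\approx$ is an equivalence relation.

\begin{Lemma}\label{reduction}
Let $B$ be a block of $G$ with defect group $D$ which covers a $G$-stable nilpotent block $b$ of $N\unlhd G$. Suppose that $L_{ND}(b)$ is algebraic. Then $B\approx\widetilde B$ for a block $\widetilde B$ of a finite group having a central subgroup of odd order and of index $|G:N|\,|D\cap N|$.
\end{Lemma}

\begin{proof}
We use the theorem of Külshammer and Puig on extensions of nilpotent blocks (\cite[Theorem~1.12]{KP}; see also \cite[Section~3]{PZ}). It provides a $2$-subgroup $P$ of $G$, an idempotent $i\in(\cO Nb)^P$ and an endo-permutation $\cO P$-module $V$ such that
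\[i\cO Ni\cong\End_\cO(V)\otimes\cO[P\cap N]\]
as $P$-algebras. It also provides a block $\widetilde B$ of a group as in the statement, and a Morita equivalence between $B$ and $\widetilde B$. Up to duality, a source of this equivalence is a direct summand of the restriction of $V$ to a defect group $D_1\le P$ of $B$.

Factoring out radicals in the displayed isomorphism gives $\FF\otimes V\cong iL_{NP}(b)$. So the restriction of $\FF\otimes V$ to $D_1$ is a direct summand of the restriction of $L_{ND_1}(b)$. The latter module is algebraic, since $D_1$ is conjugate to $D$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{source}).]
We first show that $B\approx\cO[D\rtimes E]$. The following facts are taken from \cite[Lemmas~4, 5 and 7, Proposition~8]{EKS}:
\begin{enumerate}[(E1)]
\item $B$ has inertial index $3$.
\item If $B$ covers a block of a normal subgroup whose defect groups are smaller than $D$, then that block is nilpotent.
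\item A block of a central product is nilpotent if and only if the blocks of the factors which it covers are nilpotent.
\item No block of a quasisimple group has defect group $D$.
\end{enumerate}
By (E1), there is an element $g\in\N_G(D)$ of odd order which acts irreducibly on $D/\Phi(D)$. Thus $D=[D,g]$, and every proper $g$-invariant subgroup of $D$ lies in
\[\Phi(D)=\Z(D)\cong C_{2^{r-1}}\times C_{2^{r-1}}\times C_2.\]

Let $Z=\pcore_{2'}(\Z(G))$, and consider a counterexample with $|G:Z|$ minimal. The Fong--Reynolds equivalence has trivial source. Hence, for each $N\unlhd G$, the block $B$ covers a unique block $b$ of $N$, and $D\cap N$ is a defect group of $b$. If $D\not\le N$, then $b$ is nilpotent by (E2). Minimality and Lemma~\ref{reduction} now yield:
\begin{equation}\label{minimal}
\text{if $Z\le N\unlhd G$, $D\not\le N$ and $L_{ND}(b)$ is algebraic, then $N/Z$ is a $2$-group.}
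\end{equation}
By Lemma~\ref{small}, this applies to $N=\pcore_{2'}(G)$. So $\pcore_{2'}(G)=Z$.

Suppose that $G$ has no components. Then $\C_G(\pcore_2(G))\le\pcore_2(G)\times Z$. Thus $\pcore_2(G)$ is self-centralizing in $D$, and it cannot lie in $\Z(D)$. Being $g$-invariant, it equals $D$. By (E1) we have $|G:DZ|=3$. Hence $G=D\rtimes E_1$, where $E_1$ is abelian of odd order and $|E_1:Z|=3$. Then $B\cong\cO[D\rtimes E]$ as interior $D$-algebras, and $B$ is not a counterexample.

So let $K_1,\ldots,K_n$ be a $G$-conjugacy class of components, and put $N=K_1\cdots K_n$. Let $b$ be the block of $N$ covered by $B$, and let $b_j$ be the block of $K_j$ covered by $b$. Then $D_j=D\cap K_j$ is a defect group of $b_j$, and $D\cap N$ is the central product of the $D_j$. If $D\le N$, then some $D_j$ is nonabelian and hence equal to $D$, contrary to (E4). Therefore $D\cap N\le\Z(D)$, and $b,b_1,\ldots,b_n$ are nilpotent by (E2) and (E3).

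We claim that $L_{ND}(b)$ is algebraic. Since $ND$ has odd index in $NZD$, the corresponding simple module of $NZD$ is then algebraic too. This contradicts \eqref{minimal} for the normal subgroup $NZ$.

The groups $\overline{D}_j=D_j/\pcore_2(K_j)$ are mutually isomorphic, and their direct product is a quotient of $D\cap N$. If they are trivial, then the claim follows from Lemma~\ref{small} applied to $ND/\pcore_2(N)$. Suppose that they are not. Since $D$ centralizes the noncentral subgroup $D_j$ of $K_j$, it normalizes $K_j$. Let $L_j$ be the extension of $L(b_j)$ to $K_j\rtimes D$. By the uniqueness of extensions, the inflation of $L_{ND}(b)$ to $(K_1\times\cdots\times K_n)\rtimes D$ is the tensor product of the inflations of $L_1,\ldots,L_n$. So it suffices to show that each $L_j$ is algebraic. The structure of $\Z(D)$ forces $n\le3$, and $|\overline{D}_j|=2$ if $n=3$. In the latter case we apply Lemma~\ref{small} to $(K_j\rtimes D)/\pcore_2(K_j)$.

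Let $n\le2$ and $K=K_j$. Then $\N_G(K)$ is normal in $G$ and contains $D\langle g\rangle$. Assume that $D$ induces inner automorphisms on $K$. Then $D$ lies in the subnormal subgroup $K\C_G(K)$, and it is a defect group of a block of this central product. Hence $D=D_j\C_D(K)$. As $D_j\le\Phi(D)$, we obtain $D=\C_D(K)$. This contradicts $\overline{D}_j\ne1$.

Thus the image $\overline{D}$ of $D$ in $\Out(K/\Z(K))$ satisfies $1\ne\overline{D}=[\overline{D},g]$. In particular, this outer automorphism group has no normal $2$-complement. By the classification, the outer automorphism group of a nonabelian simple group is supersolvable, and so has a normal $2$-complement, unless the group is $\operatorname{P\Omega}_8^+(q)$ with $q$ odd (cf. \cite[Theorem~2.5.12]{GLS} for the groups of Lie type). So $K/\Z(K)\cong\operatorname{P\Omega}_8^+(q)$ with $q$ odd, and $\Z(K)$ is a $2$-group. The outer automorphism group is the direct product of $S_4$ and a cyclic group. It follows that $\overline{D}$ is the Klein four group of diagonal automorphisms. Hence $K\rtimes D$ maps onto the group $X$ of inner-diagonal automorphisms of $K/\Z(K)$. The block of $K/\Z(K)$ dominated by $b_j$ is nilpotent and $X$-stable, and $L_j$ is the inflation of the simple module of the block of $X$ covering it. By Proposition~\ref{D4} below, $L_j$ is algebraic. This proves the claim, and so $B\approx\cO[D\rtimes E]$.

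Let $V$ be a source of such an equivalence. Two endo-permutation $\cO D$-modules with vertex $D$ which are indecomposable and have the same reduction differ by a linear character. So $V$ has finite order in the Dade group over $\cO$, and by (D1) there are only finitely many possibilities for $V$. Up to an automorphism of $D$, a source algebra of $B$ is isomorphic to
\[e\bigl(\End_\cO(V)\otimes\cO[D\rtimes E]\bigr)e\]
for a primitive idempotent $e$ of the subalgebra of $D$-fixed points (cf. \cite[Section~7]{PuigBook} or \cite[Section~9.11]{Linckelmann}). There are only finitely many conjugacy classes of such idempotents, and the last assertion follows.
\end{proof}

The idea of using real characters to restrict a source, as we do in the remaining step, comes from \cite{CEKL}.

\begin{Proposition}\label{D4}
Let $q$ be odd, and let $X$ be the group of inner-diagonal automorphisms of $\operatorname{P\Omega}_8^+(q)$. If $\beta$ is a nilpotent $2$-block of $X$, then $L(\beta)$ is algebraic.
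\end{Proposition}

\begin{proof}
We have $X=\mathbf{G}^F$, where $\mathbf{G}$ is simple of adjoint type $D_4$. The block $\beta$ belongs to a series $\mathcal{E}_2(X,s)$, with $s$ a semisimple element of odd order in the dual group. The dual group is simply connected and $2$ is its only bad prime, so the centralizer of $s$ is a Levi subgroup. Let $\mathbf{L}\le\mathbf{G}$ be dual to it. By Bonnafé and Rouquier \cite{BR}, the sum of the blocks in $\mathcal{E}_2(X,s)$ is Morita equivalent to the sum of the unipotent $2$-blocks of $\mathbf{L}^F$. Since $\mathbf{L}$ involves only classical types, its only unipotent $2$-block is the principal block (cf. \cite[Theorem~21.14]{CE}). Thus $\Irr(\beta)=\mathcal{E}_2(X,s)$, and the principal block of $\mathbf{L}^F$ has a single simple module.

It follows that $\mathbf{L}^F$ has a normal $2$-complement (cf. \cite[Corollary~6.13]{Navarro}). So it has no subgroup $\operatorname{SL}_2(q')$ or $\operatorname{PSL}_2(q')$ with $q'$ odd, and $\mathbf{L}$ is a torus. Hence the irreducible characters of $\beta$ are Deligne--Lusztig characters $\pm R_{\mathbf{L}}^{\mathbf{G}}(\vartheta)$. They all have the same degree. As $\beta$ is nilpotent, its defect group $P$ is therefore abelian. The Weyl group of type $D_4$ contains $-1$, so $\vartheta$ is conjugate to $\vartheta^{-1}$. Thus all characters in $\Irr(\beta)$ are real, and $L(\beta)$ is self-dual.

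Let $a\mapsto a^\circ$ be the antiautomorphism of the group algebra which inverts the group elements. Let $(P,e)$ be a maximal $\beta$-subpair, with source idempotent $i$ and source $V=iL(\beta)$. Then $(P,e^\circ)$ is also a maximal $\beta$-subpair, and its source is $i^\circ L(\beta)\cong V^*$. Choose $h\in\N_X(P)$ with ${}^he=e^\circ$. Then ${}^hV\cong V^*$.

Fix $\chi\in\Irr(\beta)$. The construction of Broué and Puig \cite{BP}, taken with respect to $(P,e)$, gives a bijection $\lambda\mapsto\lambda*_e\chi$ from $\Irr(P)$ to $\Irr(\beta)$. Write $\lambda^h(u)=\lambda(huh^{-1})$. Since all characters of $\beta$ are real, we have
\[\lambda*_e\chi=\overline{\lambda*_e\chi}=\overline{\lambda}*_{e^\circ}\overline{\chi}=\overline{\lambda}^{\,h}*_e\chi.\]
So $\lambda^h=\overline{\lambda}$ for all $\lambda\in\Irr(P)$, which means that $h$ inverts $P$. In particular, $h$ normalizes every subgroup of $P$. By (D2), it acts trivially on the Dade group. We conclude that $V\cong V^*$. Hence the class of $V$ has order at most $2$, and $L(\beta)$ is algebraic.
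\end{proof}

\end{document}
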